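\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Avg}{\mathsf{Avg}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Tight Rank Bounds for Priority Scheduling under Arbitrary Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Increasing labels are scattered over $n$ queues according to a distribution $\pi$. With probability $\beta$, a removal compares the top labels of two random queues and takes the smaller one. Otherwise it takes the top label of one random queue. Its \emph{cost} is the rank of that label among those still present. Alistarh, Kopinsky, Li and Nadiradze bounded the expected cost by $O(n/\beta^2)$ when the bias $\gamma$ of $\pi$ is at most a small multiple of $\beta$.

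We prove the optimal form of their theorem. Ranks stay bounded under every $\gamma$-biased distribution exactly when $\beta$ exceeds a threshold, which tends to $2\gamma/(1-\gamma^2)$. At relative distance $\eps$ from the threshold, the worst expected cost over all times is $\Theta(\frac n\beta\log\frac2\eps+\frac1{\beta\eps})$, and the worst expected maximum rank is $\Theta(\frac n\beta\log n+\frac1{\beta\eps})$. We then determine the cost, up to absolute constants, for each individual distribution $\pi$. Finally, we give tight bounds on both quantities when the two queues are the endpoints of a random edge in any connected regular graph.
\end{abstract}

\section{Introduction}

A concurrent priority queue that always returns its minimum makes all threads compete for one element. Relaxed priority queues avoid this by returning some element of small rank. A prominent example is the MultiQueue~\cite{RSD}. It keeps $n$ sequential queues, inserts into a random one, and removes from the better of two random ones.

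Alistarh, Kopinsky, Li and Nadiradze~\cite{AKLN} gave the first rank guarantee for long executions of this scheme. They study the $(1+\beta)$ process, in which the second queue is consulted only with probability $\beta$. They allow the insertion distribution $\pi$ to be \emph{$\gamma$-biased}, meaning that $1-\gamma\le 1/(n\pi_i)\le 1+\gamma$ for all $i$. Their main theorem says that, at every time, the top labels have expected average rank $O(n/\beta^2)$ and expected maximum rank $O(\frac n\beta\log\frac n\beta)$. The proof requires $\beta\ge32\gamma$. They conjectured that the first bound should be linear in $1/\beta$, and asked for tight bounds when the sampled pair is an edge of a graph. Walzer and Williams~\cite{WW} confirmed the conjecture for unbiased insertions, in the limit of infinitely many removals.

\paragraph{Contribution.}
We prove three results. Each concerns the worst time step, and each has matching upper and lower bounds.
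\begin{enumerate}
\item \emph{All values of $n$, $\beta$ and $\gamma$} (Theorem~\ref{thm:main}). The exact condition for bounded ranks is $\beta>\beta_n(\gamma)$, where $\beta_n(\gamma)\le2\gamma/(1-\gamma^2)$, with equality in the limit. With $\eps=1-\beta_n(\gamma)/\beta$, the worst average rank and the worst maximum rank are
\[
\Theta\Big(\frac n\beta\log\frac2\eps+\frac1{\beta\eps}\Big)
\qquad\text{and}\qquad
\Theta\Big(\frac n\beta\log n+\frac1{\beta\eps}\Big).
\]
In the range covered by~\cite{AKLN}, these are $\Theta(n/\beta)$ and $\Theta(n\log n/\beta)$. So the conjecture holds with bias and at every time. The two-choice process tolerates every $\gamma<\sqrt2-1$, where the earlier proof needed $\gamma\le1/32$.
\item \emph{Every insertion distribution} (Theorem~\ref{thm:instance}). With no bound on the bias, we give an explicit function of $\pi$ and $\beta$ that equals the cost up to absolute constants.
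\item \emph{Every regular graph} (Theorem~\ref{thm:graph}). We determine the cost and the maximum rank of the graphical process up to absolute constants, with no assumption on degree or expansion.
\end{enumerate}
As in~\cite{AKLN,WW}, executions are sequential and \emph{prefixed}: removals never see an empty queue or an out-of-order insertion.

\paragraph{Technical Overview.}
The process is an instance of first-come-first-served matching, whose limit law has a product form~\cite{AW}. In the exponential process of~\cite{AKLN}, this law has density proportional to $e^{-H}$ for a convex, piecewise linear function $H$. Two difficulties remain.

First, the limit law says nothing about a fixed time. We compare a fresh execution with an old one that uses the same labels and the same samples. The distance between their sets of removed labels never grows, and this transfers bounds from the limit to all times.

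Second, with bias the limit law is a mixture over $n!$ orderings of the queues. Keeping only the worst ordering gives the upper bounds of Theorem~\ref{thm:main}. For lower bounds, we note that $\pi$ fixes the expected number of pairs of queues that are out of order. When this number is small, the top labels must be far apart. A local version of this argument, together with a converse, gives Theorem~\ref{thm:instance}.

\section{Related Work}

\paragraph{The MultiQueue.}
The data structure is due to Rihani, Sanders and Dementiev~\cite{RSD}. The analysis in~\cite{AKLN} adapts the potential function of Peres, Talwar and Wieder~\cite{PTW}. Postnikova et al.~\cite{PKNA} apply that method to work stealing, with an average rank bound of the form $O(\frac n\beta\log\frac1\beta)$. Walzer and Williams~\cite{WW} find the exact limit law for uniform $\pi$. Their limiting cost is $(1/\beta-\beta/6)n-O(1/\beta)$.

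\paragraph{Matching Processes.}
Regard labels as customers and samples as servers. The process then becomes the infinite bipartite matching model of Caldentey, Kaplan and Weiss~\cite{CKW}. Adan and Weiss~\cite{AW} found the stability criterion and the product form for that model. Adan, Bu\v{s}i\'c, Mairesse and Weiss~\cite{ABMW} proved monotonicity and coupling results for it. Lemma~\ref{lem:limit} is a continuous version of the product form, and we include a proof only for completeness. The location of our threshold is a short calculation from the criterion of~\cite{AW}. What we add are the bounds at all times and their exact orders of magnitude.

\paragraph{Graphs and Random Surfaces.}
Balls-into-bins processes on graphs were analyzed through expansion in~\cite{PTW}, and Okechukwu~\cite{Oke} proved a square-root lower bound on the cycle. On a graph, our limit law is the solid-on-solid model. Its representation as a Gaussian mixture is well known, and has been used to bound its fluctuations~\cite{BS,Sellke}. Our normalization uses Lewis weights~\cite{Lewis,CP}. The bound on the maximum uses generic chaining with a family of metrics~\cite{Tal,LT} and van Handel's interpolation method~\cite{vH}. Information-theoretic lower bounds for suprema, related to our use of Fano's inequality, appear in~\cite{Zadik,PZ}.

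\section{Process Definition}

There are $n\ge2$ queues, indexed by $V=[n]=\{1,\dots,n\}$. Each label $1,2,3,\dots$ is placed independently in queue $i$ with probability $\pi_i>0$. All labels are in place from the start, which is how we model a prefixed execution. Each step draws an independent nonempty \emph{sample} $A\subseteq V$ from a fixed distribution and removes the smallest label in the queues of $A$. In the \emph{$(1+\beta)$ process}, with $0<\beta\le1$, the sample consists of two independent uniform queues with probability $\beta$, and of one uniform queue otherwise.

The rank of a label is the number of remaining labels that do not exceed it. Let $R_i(t)$ be the rank of the top label of queue $i$ after $t$ steps, and let $M(t)=\max_iR_i(t)$. Let $r(t)$ be the rank of the label removed in step $t+1$. Define
\[
\Cost=\sup_{t\ge0}\E\,r(t),\qquad
\Avg=\sup_{t\ge0}\E\sum_i\pi_iR_i(t),\qquad
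\Max=\sup_{t\ge0}\E\,M(t).
\]
For bias at most $1/2$, the weighted average is within a factor $2$ of the unweighted one.

\begin{definition}
For $S\subseteq V$, let $q(S)=\Pr[A\cap S\ne\emptyset]$ and $h(S)=q(S)-\pi(S)$. The process is \emph{stable} if $h(S)>0$ whenever $\emptyset\ne S\ne V$.
\end{definition}

For an unstable process, all three quantities are infinite (Appendix~\ref{app:diverge}). In the $(1+\beta)$ process, a set of size $k$ has
\[
q(S)=q_k:=\frac kn+\beta\,\frac{k(n-k)}{n^2}.
\]
Logarithms are natural. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants.

\section{Analysis of the Biased Process}

This section proves two theorems. The first treats the worst distribution of a given bias. Put
\[
\theta_k=\min\Big\{\frac{\gamma n}{(1-\gamma)(n-k)},\ \frac{\gamma n}{(1+\gamma)k}\Big\},
\qquad
\beta_n(\gamma)=\max_{1\le k<n}\theta_k .
\]
The two expressions in the minimum agree at $k^*=(1-\gamma)n/2$, where they equal $2\gamma/(1-\gamma^2)$. For $n\ge3$ we have $\beta_n(1/2)\ge1$, so there is no need to consider larger $\gamma$.

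\begin{theorem}\label{thm:main}
Consider the $(1+\beta)$ process, and let $0\le\gamma\le1/2$. If $\beta\le\beta_n(\gamma)$, then some $\gamma$-biased $\pi$ has $\Cost=\Avg=\Max=\infty$. Otherwise let $\eps=1-\beta_n(\gamma)/\beta$. With suprema taken over all $\gamma$-biased $\pi$,
\[
\sup_\pi\Cost\asymp\sup_\pi\Avg\asymp\frac n\beta\log\frac2\eps+\frac1{\beta\eps},
\qquad
\sup_\pi\Max\asymp\frac n\beta\log n+\frac1{\beta\eps}.
\]
\end{theorem}

The second theorem treats a given distribution. Number the queues so that $\pi_1\ge\dots\ge\pi_n$, and put
\[
c_i=\frac{n+1}2-\frac{n(n\pi_i-1)}{2\beta},\qquad
b_k=\sum_{i\le k}(c_i-i),\qquad
\nu_k=q_k(1-q_k),\qquad
\bar k=\min\{k,n-k\}.
\]
The $c_i$ are nondecreasing, and $b_0=b_n=0$. We will see that $c_i$ is the long-run mean position of queue $i$ when the queues are sorted by top label. If $b_k>0$, let $\ell_k$ be the unique positive solution of
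\begin{equation}\label{eq:ell}
\ell_k\Big(1+\sum_{i=1}^n e^{-|c_i-k-1/2|/\ell_k}\Big)=b_k .
\end{equation}
Call $\cK\subseteq[n-1]$ a \emph{packing} if the intervals $[k-\ell_k,k+\ell_k]$, for $k\in\cK$, are disjoint and lie in $[0,n]$.

\begin{theorem}\label{thm:instance}
The $(1+\beta)$ process is stable if and only if $b_1,\dots,b_{n-1}>0$. In that case,
\[
\Cost\asymp\Avg\asymp\frac{n^2}\beta\bigg(\sum_{k=1}^{n-1}\frac{\nu_k}{b_k+\bar k^2}
+\max_{\text{packings }\cK}\ \sum_{k\in\cK}\frac{\nu_k}{\ell_k}\bigg).
\]
\end{theorem}

\paragraph{Proof Strategy.}
Section~\ref{sec:limit} describes the limit law, and Section~\ref{sec:time} compares the worst time with the limit. Both apply to any stable process. Sections~\ref{sec:bias} and~\ref{sec:instance} then estimate the limit for the $(1+\beta)$ process.

\subsection{The Limit of the Exponential Process}\label{sec:limit}

Following~\cite{AKLN}, give each queue $i$ an independent Poisson process of rate $\pi_i$ on $(0,\infty)$. Numbering all points from left to right produces the label assignment. Let $X(t)\in\R^n$ be the vector of top points after $t$ steps. Given the history, the points above the tops still form independent Poisson processes. So a removal from queue $i$ increases $X_i$ by an exponential variable of rate $\pi_i$, and
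\begin{equation}\label{eq:rank}
\E[R_i(t)\mid X(t)=x]=|\{j:x_j\le x_i\}|+\sum_j\pi_j(x_i-x_j)^+ .
\end{equation}

The \emph{shape} of $x$ is its class modulo constant vectors. Let $z_1<\dots<z_n$ be the sorted coordinates of $x$. Let $g_k=z_{k+1}-z_k$ be the $k$th gap, and let $S_k$ be the set of the $k$ lowest queues. Put $\mu(x)=\E_A\min_{i\in A}x_i$, and define
\[
H(x)=\pi\cdot x-\mu(x)=\sum_{k=1}^{n-1}h(S_k)\,g_k .
\]

\begin{lemma}[cf.~\cite{AW}]\label{lem:limit}
In a stable process, the shape of $X(t)$ converges in total variation to a shape $X$ with density proportional to $e^{-H}$. The expectation of every function integrable under this law converges as well.
\end{lemma}

\begin{proof}
Stability makes $e^{-H}$ integrable over shapes. Queue $i$ is served with probability $\partial_i\mu(x)$. Write $x^{i,y}$ for $x$ with coordinate $i$ replaced by $y$. Since $q(\{i\})>0$, we have $\mu(x^{i,y})\to-\infty$ as $y\to-\infty$. One step therefore turns the density $e^{-H}$ into
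\[
\sum_i\int_{-\infty}^{x_i}e^{-H(x^{i,y})}\,\partial_i\mu(x^{i,y})\,\pi_ie^{-\pi_i(x_i-y)}\,dy
=\sum_i\pi_ie^{-\pi\cdot x}\Big[e^{\mu(x^{i,y})}\Big]_{y=-\infty}^{x_i}=e^{-H(x)} .
\]
So this law is invariant.

The initial shape has a positive density proportional to $e^{-\pi\cdot x+\min x}\le e^{-H(x)}$. By invariance, the density of the shape relative to the invariant law is bounded uniformly in $t$. From any state, with positive probability, each of the next $n$ steps serves the lowest queue and moves it above the original maximum. Given this event, the new shape has the initial law, by memorylessness. The chain is therefore irreducible and aperiodic. Such a chain converges in total variation to its invariant law from almost every state~\cite[Theorem 4]{RR}. The bound on the relative density gives the last claim.
\end{proof}

Given the order of the coordinates of $X$, the gaps $g_k$ are independent exponentials of rates $h(S_k)$. By~\eqref{eq:rank}, the ranks of the $k$th and $(k+1)$st tops then differ on average by $1+\pi(S_k)/h(S_k)=q(S_k)/h(S_k)$. Hence
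\begin{equation}\label{eq:limits}
r^*:=\lim_t\E\,r(t)=1+\sum_k\E\frac{q(S_k)(1-q(S_k))}{h(S_k)},\qquad
M^*:=\lim_t\E\,M(t)=1+\sum_k\E\frac{q(S_k)}{h(S_k)} .
\end{equation}
We also use the range $W(x)=\max x-\min x$, and the quantities
\[
W^*:=\E\,W(X)=\sum_k\E\frac1{h(S_k)},\qquad
P^*:=\frac12\sum_{i,j}\pi_i\pi_j\,\E|X_i-X_j|=\sum_k\E\frac{\pi(S_k)(1-\pi(S_k))}{h(S_k)} .
\]
Since $s(1-s)$ is $1$-Lipschitz on $[0,1]$, we have $|r^*-P^*|\le n$.

\begin{lemma}\label{lem:shift}
Let $\emptyset\ne S\ne V$, and let $Y$ be a function of the shape with $Y(x-s\mathbf 1_S)=Y(x)+s$ for all $s$. Then $Y(X)$ has density at most $h(S)$. In particular, $\E|Y(X)|\ge1/(4h(S))$.
\end{lemma}

\begin{proof}
For $s\ge0$, subtracting $s\mathbf 1_S$ lowers $\pi\cdot x$ by $s\pi(S)$ and lowers $\mu$ by at most $sq(S)$. So on each line in this direction, the conditional density $f$ of $Y$ satisfies $f(y+s)\ge e^{-sh(S)}f(y)$. Integrating over $s\ge0$ gives $f(y)\le h(S)$.
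\end{proof}

\subsection{From the Limit to Every Time Step}\label{sec:time}

\begin{lemma}\label{lem:time}
Every stable process satisfies
\[
r^*\le\Cost\le\Avg\le4r^*+n\qquad\text{and}\qquad M^*\le\Max\lesssim W^* .
\]
\end{lemma}

\begin{proof}
The lower bounds on $\Cost$ and $\Max$ follow from~\eqref{eq:limits}. A removal misses the $k$ best queues with probability $1-q(S_k)\le1-\pi(S_k)$, and so $\Cost\le\Avg$.

\emph{The coupling.} Fix the label assignment. If $D$ is the set of removed labels, a step with sample $A$ produces the set $F(D)$ obtained by adding the smallest label outside $D$ in the queues of $A$. Suppose $D\subseteq D'$. The label added to $D$ either lies in $D'$ or is also the label added to $D'$. So $F(D)\subseteq F(D')$. For arbitrary $D$ and $D'$, this gives $F(D\cap D')\subseteq F(D)\cap F(D')$, and hence
\begin{equation}\label{eq:contract}
|F(D)\setminus F(D')|\le|D\setminus D'| .
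\end{equation}
Let $D_t$ be the set removed in the first $t$ steps. For integers $m$ and $N$, let $D'_t$ start from $D'_0=[m]$ and use the samples of steps $N+1,N+2,\dots$. This is a copy of the original process, with its labels shifted by $m$.

\emph{Average rank.} Put $a_t=\E|D_t\setminus[t]|=\E|[t]\setminus D_t|$. Taking $m=N$ and using~\eqref{eq:contract},
\[
a_t=\E|D'_t\setminus[N+t]|\le\E|D'_t\setminus D_{N+t}|+a_{N+t}\le a_N+a_{N+t}.
\]
The label removed in step $u+1$ is at most $u+r(u)$. It therefore lies in $D_s\setminus[s]$ for fewer than $r(u)$ values of $s$, and
\begin{equation}\label{eq:cesaro}
\sum_{s\le T}a_s\le\sum_{u<T}\E\,r(u).
\end{equation}
Averaging the bound on $a_t$ over $N\le T$ and letting $T\to\infty$ gives $a_t\le2r^*$.

Let $y_i$ be the top label of queue $i$ at time $t$. Then $R_i(t)\le|[t]\setminus D_t|+(y_i-t)^+$. Larger labels never affect the removal time of smaller ones. So the event $y_i\ge y$ depends only on the samples and on the queues of the labels below $y$. Consequently
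\[
\sum_i\pi_i\,\E(y_i-t)^+=\sum_i\sum_{y>t}\Pr[\,y_i\ge y\text{ and $y$ is placed in queue $i$}\,]\le a_t+n,
\]
because every label counted here is either removed or on top of its queue. Thus $\Avg\le4r^*+n$.

\emph{Maximum rank.} Take $N=m+s$, and let $M'(t)$ be the maximum rank in the copy. If $[m]\subseteq D_{m+s}$, then $D'_t\subseteq D_{m+s+t}$, and these sets differ in exactly $s$ labels. In that case $M'(t)\le M(m+s+t)+s$.

Otherwise some top label at time $m+s$ is at most $m$. Some top label at time $m$ exceeds $m$, so $\min X(m+s)<\max X(m)$. This implies
\[
\pi\cdot X(m+s)-\pi\cdot X(m)\le W(X(m+s))+W(X(m)).
\]
Whichever queue is served, $\pi\cdot X$ increases by a fresh exponential of mean $1$. By a Chernoff bound, the left side is below $s/2$ with probability at most $e^{-s/8}$. Letting $m\to\infty$, we obtain
\[
\Pr[M(t)>2s]\le\lim_m\Pr[M(m)>s]+2\Pr[W(X)\ge s/4]+e^{-s/8}.
\]
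Summing over $s\ge0$ gives $\E M(t)\lesssim M^*+W^*+1$. Finally, $M^*\le1+W^*$ and $W^*\ge1$.
\end{proof}

\subsection{Guarantees under Bounded Bias}\label{sec:bias}

\paragraph{Notation.}
In the $(1+\beta)$ process,
\[
h(S)=\frac{2\beta}{n^2}\,b(S),\qquad\text{where}\quad b(S)=\sum_{i\in S}c_i-\binom{|S|+1}2 .
\]
The minimum of $b(S)$ over sets of size $k$ is $b_k$. This gives the stability criterion in Theorem~\ref{thm:instance}.

Assume stability, and put $x=\frac{2\beta}{n^2}X$. For the rest of this section, $z_k$ and $g_k$ refer to $x$, and $\Delta_k=\E g_k=\E[1/b(S_k)]$. Lemma~\ref{lem:shift} applies to $x$ with $b(S)$ in place of $h(S)$. If $|S|=k$, then $b(S)+b(V\setminus S)=k(n-k)$. Therefore
\begin{equation}\label{eq:Delta}
\frac1{k(n-k)}\le\Delta_k\le\frac1{b_k},\qquad
r^*=1+\frac{n^2}{2\beta}\sum_k\nu_k\Delta_k,\qquad
W^*=\frac{n^2}{2\beta}\sum_k\Delta_k .
\end{equation}
Since $q_k\ge k/n$ and $1-q_k\ge(1-k/n)^2$, every stable $\pi$ satisfies
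\begin{equation}\label{eq:base}
r^*-1\ge\frac{n-1}{4\beta},\qquad M^*\ge\frac{n\log n}{2\beta}.
\end{equation}
Combining this with Lemma~\ref{lem:time} and $|r^*-P^*|\le n$, we get
\begin{equation}\label{eq:reduce}
\Cost\asymp\Avg\asymp\frac{n^2}\beta\sum_k\nu_k\Delta_k\gtrsim\frac{n^2}\beta\sum_{i,j}\pi_i\pi_j\,\E|x_i-x_j| .
\end{equation}

Let $\rho_i\in[n]$ be the position of $x_i$ in sorted order. The density of $x$ is proportional to $\exp\big(\sum_i(c_i-\rho_i)x_i\big)$. Given the other coordinates, the density $f$ of $x_i$ is continuous, and almost everywhere
\begin{equation}\label{eq:slope}
(\log f)'=c_i-\rho_i .
\end{equation}
Integrating $f'$ gives $\E\rho_i=c_i$, so $1\le c_i\le n$. Let $\inv_k$ be the number of pairs $i\le k<j$ with $x_j<x_i$. Then $\inv_k=\sum_{i\le k}(\rho_i-i)$, and so
\begin{equation}\label{eq:inv}
\E\inv_k=b_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
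The bias condition says that $-\frac\gamma{1+\gamma}\le n\pi_i-1\le\frac\gamma{1-\gamma}$. Hence
\[
\sum_{i\le k}(n\pi_i-1)\le\min\Big\{\frac{\gamma k}{1-\gamma},\frac{\gamma(n-k)}{1+\gamma}\Big\},
\qquad\text{that is,}\qquad
b_k\ge\frac{k(n-k)}2\Big(1-\frac{\theta_k}\beta\Big).
\]
The minimum is concave in $k$, vanishes at $0$ and $n$, and has increments in the allowed range. So a single $\gamma$-biased distribution $\pi^\circ$ attains equality for all $k$. If $\beta\le\beta_n(\gamma)$, then $\pi^\circ$ is unstable. Otherwise every $\gamma$-biased distribution is stable.

\emph{Upper bounds.} Let $j_k=\lfloor|k-k^*|\rfloor$, which takes each value at most twice. Compare $\theta_k$ with $\theta_{\lfloor k^*\rfloor}$ if $k\le k^*$, and with $\theta_{\lceil k^*\rceil}$ otherwise. In both cases $\theta_k\le\beta_n(\gamma)(1-j_k/n)$. Therefore $1-\theta_k/\beta\ge\max\{\eps,j_k/n\}$. Since $\nu_k\le2k(n-k)/n^2$, equation~\eqref{eq:Delta} gives
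\[
r^*-1\le\frac2\beta\sum_k\frac1{\max\{\eps,j_k/n\}}\le\frac4\beta\Big(\frac1\eps+n+n\log\frac1\eps\Big).
\]
Because $n/4\le k^*\le n/2$, every $k$ satisfies $k(n-k)\gtrsim n^2$ or $j_k\gtrsim n$. Thus
\[
W^*\le\frac1\beta\sum_k\frac{n^2}{k(n-k)\max\{\eps,j_k/n\}}\lesssim\frac1\beta\Big(n\log n+\frac1\eps+n\log\frac1\eps\Big).
\]
Now use $n\log(1/\eps)\le n\log n+1/\eps$, and apply Lemma~\ref{lem:time}.

\emph{Lower bounds.} Take $\pi^\circ$, and choose $k\in\{\lfloor k^*\rfloor,\lceil k^*\rceil\}\cap[n-1]$ with $\theta_k=\beta_n(\gamma)$. Then $\bar k\gtrsim n$ and $b_k=\eps k(n-k)/2$. Let $\delta$ be the average of $\E|x_i-x_j|$ over the pairs $i\le k<j$. By~\eqref{eq:reduce}, $\Cost\gtrsim n^2\delta/\beta$. Lemma~\ref{lem:shift} with $S=[k]$ gives
\[
\delta\ge\frac1{4b_k}\ge\frac2{\eps n^2}.
\]
Swapping the values of $x_i$ and $x_j$ leaves $\sum_l\rho_lx_l$ unchanged. So it changes the density by a factor of at most $e^{n|x_i-x_j|}$, and
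\[
\Pr[x_j<x_i]\ge\E\,\frac1{1+e^{n|x_i-x_j|}} .
\]
By~\eqref{eq:inv}, the left side averages to $\eps/2$ over the pairs. The function $1/(1+e^s)$ is convex for $s\ge0$, so $\eps/2\ge1/(1+e^{n\delta})$. Hence $\delta\ge\frac1n\log\frac1\eps$. The two bounds on $\delta$, together with~\eqref{eq:base} and $\Max\ge\Cost$, complete the proof.
\end{proof}

\subsection{Guarantees for a Given Distribution}\label{sec:instance}

We show that the gaps at distance about $\ell_k$ from position $k$ account for an expected length of about $1/\ell_k$. The substitution $x_i\mapsto-x_{n+1-i}$, $c_i\mapsto n+1-c_{n+1-i}$ preserves the form of the density. It exchanges $k$ and $n-k$ in $b_k$, $\ell_k$ and $\Delta_k$. We refer to it as \emph{reflection}.

\paragraph{Counting.}
For a fixed $k$, write $\kappa=k+\frac12$, $d_i=|c_i-\kappa|$ and $\Sigma=\sum_ie^{-d_i/\ell_k}$. Thus $b_k=\ell_k(1+\Sigma)$. For $0\le N\le n-k$,
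\begin{equation}\label{eq:parabola}
0\le b_{k+N}=b_k+\sum_{i=k+1}^{k+N}(c_i-\kappa)-\frac{N^2}2 .
\end{equation}
The $c_i$ are sorted, so this implies $\sum_{i>k}(\kappa-c_i)^+\le b_k$. It also implies that, for $v\ge0$, at most $2v+\sqrt{2b_k}$ indices $i>k$ have $c_i\le\kappa+v$. Adding the reflected bound gives
\begin{equation}\label{eq:count}
|\{i:d_i\le v\}|\le4v+3\sqrt{b_k}.
\end{equation}
Integrating against $e^{-v/\ell_k}\,dv/\ell_k$ gives $\Sigma\le4\ell_k+3\sqrt{b_k}$. It follows that
\begin{equation}\label{eq:dichotomy}
b_k>100\ell_k\quad\Longrightarrow\quad\Sigma\ge\frac{b_k}{2\ell_k},\qquad b_k\le64\ell_k^2,\qquad\ell_k>1 .
\end{equation}

\begin{lemma}\label{lem:localupper}
Let $I\subseteq[n-1]$ have diameter at most $\lambda$, and suppose that $\ell_j\ge\lambda>0$ for all $j\in I$. Then $\sum_{j\in I}\Delta_j\le10/\lambda$.
\end{lemma}

\begin{proof}
If $I=\{j\}$, use $\Delta_j\le1/b_j\le1/\ell_j$. So assume $|I|\ge2$, which forces $\lambda\ge1$. Let $k$ minimize $b_k$ over $I$. Put $a=\min I$, $a'=1+\max I$ and $s=1/\lambda$. Let $J$ be the interval $(z_a+s,z_{a'}-s)$, which may be empty. Let $Q$ be the number of coordinates in $J$, and let $\phi_j$ be the length of $[z_j,z_{j+1}]\cap J$. Then $\sum_{j\in I}g_j\le2s+\sum_{j\in I}\phi_j$.

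For $j\in I$ we have $\phi_j=(g_j-t_j)^+$, where $t_j=(s-z_j+z_a)^++(s-z_{a'}+z_{j+1})^+$ depends only on the other gaps. Given the order and the other gaps, $g_j$ is exponential with rate at least $b_k$. So $\E\phi_j\le\Pr[\phi_j>0]/b_k$. At most $Q+1$ gaps meet $J$, and hence
\[
\sum_{j\in I}\Delta_j\le2s+\frac{1+\E Q}{b_k}.
\]
Suppose $c_i<a$. If $x_i\in J$, then $x_i$ exceeds the $a$th lowest of the other coordinates by more than $s$. By~\eqref{eq:slope}, this has probability at most $e^{-s(a-c_i)}$. The case $c_i>a'$ follows by reflection. The distance from $c_i$ to $[a,a']$ is at least $d_i-2\lambda$. So in all cases $\Pr[x_i\in J]\le e^{2-d_i/\lambda}\le e^{2-d_i/\ell_k}$. By~\eqref{eq:ell}, $(1+\E Q)/b_k\le e^2/\ell_k\le e^2/\lambda$.
\end{proof}

\begin{lemma}\label{lem:locallower}
There is an absolute constant $C_0$ such that $C_0\ell_k<\bar k$ implies
\[
\sum_{|j-k|\le C_0\ell_k}\Delta_j\ge\frac1{C_0\ell_k}.
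\]
\end{lemma}

\begin{proof}
Let $K=17e^{33}$ and $C_0=40K$. Write $\ell=\ell_k$ and $b=b_k$.

\emph{Case 1: $b\le100\ell$.} Let $Y=\min_{j>k}x_j-\max_{i\le k}x_i$. If $\inv_k=0$, then $Y=g_k$. Otherwise both coordinates in this difference have positions in $[k+1-\inv_k,k+\inv_k]$. In either case $|Y|\le\sum_{|j-k|\le\inv_k}g_j$. By Lemma~\ref{lem:shift}, $|Y|\ge1/(8b)$ with probability at least $3/4$. By~\eqref{eq:inv}, $\inv_k\le4b$ with probability at least $3/4$. Hence $\sum_{|j-k|\le4b}\Delta_j\ge1/(16b)$, which suffices.

\emph{Case 2: $b>100\ell$.} Now~\eqref{eq:dichotomy} applies. Let $m=\lceil K\ell\rceil$, so that $20m\le C_0\ell<\bar k$. Suppose, for a contradiction, that $\sum_{|j-k|\le20m}\Delta_j\le1/m$. We will find more inversions than~\eqref{eq:inv} allows.

Let $u$ be the least integer above $20m$ with $\min\{b_{k-u},b_{k+u}\}\le u^2/100$. Since $b_0=b_n=0$, it exists and $u\le\bar k$. Using $\Delta_j\le1/b_j$,
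\begin{equation}\label{eq:short}
\sum_{|j-k|<u}\Delta_j\le\frac1m+2\sum_{v>20m}\frac{100}{v^2}\le\frac{11}m .
\end{equation}

Call $i$ \emph{near} if $d_i\le0.9u$. We claim that the near indices contribute at least half of $\Sigma$. By reflection, assume $b_{k+u}\le u^2/100$. From~\eqref{eq:parabola} and the bound following it,
\[
\sum_{i=k+1}^{k+u}d_i\le\sum_{i=k+1}^{k+u}(c_i-\kappa)+2b\le0.51u^2+b\le0.6u^2 .
\]
So at least $u/4$ indices have $d_i\le0.8u$, and they contribute at least $\frac u4e^{-0.8u/\ell}$. By~\eqref{eq:count}, the indices that are not near contribute at most
\[
\int_{0.9u}^\infty(4v+24\ell)\,e^{-v/\ell}\,\frac{dv}\ell\le5u\,e^{-0.9u/\ell}.
\]
This is the smaller amount, because $u\ge20K\ell$. The claim follows.

Now fix a near index $i>k$. Let $z'_1<\dots<z'_{n-1}$ be the other coordinates, and let $f$ be the conditional density of $x_i$. Put $N=\lceil d_i\rceil+m<u$ and $L=z'_{k+N}-z'_{k-N}$. Then $L\le\sum_{|j-k|\le N}g_j$, so $\E L\le11/m$ by~\eqref{eq:short}. By~\eqref{eq:slope}, $f$ decays at exponential rate at least $m$ outside $[z'_{k-N},z'_{k+N}]$. Inside this interval, $|(\log f)'|\le2(d_i+m)$. Therefore
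\[
1\le\Big(L+\frac2m\Big)\max f\le\frac2m\,e^{3(d_i+m)L}f(z'_{k-m}).
\]
On the other hand, integrating $f'$ up to $z'_{k-m}$ gives
\[
f(z'_{k-m})=\E\big[(c_i-\rho_i)\mathbf 1_{\rho_i\le k-m}\mid z'\big]\le\Big(1+\frac{d_i}m\Big)\E\big[(k+1-\rho_i)^+\mid z'\big].
\]
Combining these bounds and applying Jensen's inequality to $L$, we get
\[
\E(k+1-\rho_i)^+\ge\frac m2e^{-33-34d_i/m}\ge\frac m2e^{-33}e^{-d_i/\ell}.
\]
By reflection, the same bound holds for $\E(\rho_i-k)^+$ when $i\le k$ is near. Each of the sums $\sum_{i>k}(k+1-\rho_i)^+$ and $\sum_{i\le k}(\rho_i-k)^+$ is at most $\inv_k$. Hence
\[
2b\ge\frac m2e^{-33}\cdot\frac\Sigma2\ge\frac{Ke^{-33}}8\,b>2b,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Let $F_1$ and $F_2$ be the two terms in parentheses, and let $Z=\sum_k\nu_k\Delta_k$. By~\eqref{eq:reduce}, we must show that $Z\asymp F_1+F_2$. We have $q_k\asymp k/n$ and $1-q_k=\frac{n-k}n(1-\beta+\beta\frac{n-k}n)$. So $\nu_j\asymp\nu_k$ whenever $|j-k|\le\bar k/2$. We will also use
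\begin{equation}\label{eq:csum}
\sum_{i\le k}c_i\le b_k+k^2 .
\end{equation}

\emph{Step 1: $Z\lesssim F_1+F_2$.} First let $\ell_k>\bar k/4$. We claim that $b_k\gtrsim\bar k^2$. To see this, we may assume $k\le n/2$ and $b_k\le k^2$. By~\eqref{eq:csum}, the mean of $d_1,\dots,d_k$ is at most $4k$. Jensen's inequality in~\eqref{eq:ell} then gives $b_k\ge e^{-16}k^2/4$. Since $\Delta_k\le1/b_k$, these indices contribute $O(F_1)$ to $Z$.

Scan the other indices in increasing order of $\ell_j$, and build a packing $\cK$ greedily. Each such index $j$ can be assigned to some $k\in\cK$ with $\ell_k\le\ell_j$ and $|j-k|\le2\ell_j\le\bar j/2$. In particular $\nu_j\asymp\nu_k$. Fix $k$, and let $\lambda=2^s\ell_k$ for an integer $s\ge0$. The indices assigned to $k$ with $\ell_j\in[\lambda,2\lambda)$ split into at most eight sets of diameter at most $\lambda$. Apply Lemma~\ref{lem:localupper} and sum over $s$. The indices assigned to $k$ contribute $O(\nu_k/\ell_k)$ in total.

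\emph{Step 2: $F_1\lesssim Z$.} For $k\le n/2$, let $i=\lceil k/2\rceil$. By~\eqref{eq:csum}, $b(\{i\})\le c_i\le2(b_k+k^2)/k$. Lemma~\ref{lem:shift} gives
\[
\E|x_i-x_j|\ge\frac{\bar k}{8(b_k+\bar k^2)}\qquad\text{for all }j\ne i .
\]
For $k>n/2$, the same holds with $i=n+1-\lceil\bar k/2\rceil$, by reflection. Stability gives $(n+1-i)\pi_i\ge1-q_{i-1}$. The right side is at least $1/2$ in the first case and at least $(1-q_k)/4$ in the second. In both cases $\nu_k\le4\bar k\pi_i$. Also $1-\pi_i\ge1-q_1\ge1/4$, and each $i$ arises from at most four values of $k$. So $F_1\lesssim\sum_{i,j}\pi_i\pi_j\E|x_i-x_j|\lesssim Z$, by~\eqref{eq:reduce}.

\emph{Step 3: $F_2\lesssim Z$.} Fix a packing. First consider its members with $C_0\ell_k>\bar k/2$, and say $k\le n/2$. Then $\ell_k\asymp k$, so $b_k\lesssim k^2$ by~\eqref{eq:dichotomy}. By~\eqref{eq:csum}, $b_j\lesssim k^2$ for all $j\le k$. Hence
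\[
\frac{\nu_k}{\ell_k}\lesssim\sum_{k/2\le j\le k}\frac{\nu_j}{b_j+j^2}.
\]
By disjointness, each $j$ occurs for $O(1)$ such members. The case $k>n/2$ is symmetric. These members therefore contribute $O(F_1)$.

For the other members, consider the enlarged intervals $[k-C_0\ell_k,k+C_0\ell_k]$, on which $\nu_j\asymp\nu_k$. Select a disjoint family of them greedily, in increasing order of $\ell_k$. By Lemma~\ref{lem:locallower}, the selected members contribute $O(Z)$. Every rejected interval, centered at $k'$, meets a selected one, centered at some $k$ with $\ell_k\le\ell_{k'}$. Then $\nu_{k'}\asymp\nu_k$ and $|k'-k|\le2C_0\ell_{k'}$. The original intervals are disjoint, so for a given $k$, each dyadic range contains $O(1)$ of these values $\ell_{k'}$. The corresponding terms sum to $O(\nu_k/\ell_k)$.
\end{proof}

\section{Processes on Graphs}\label{sec:graphs}

Now let the sample be $\{u,v\}$, where the ordered pair $(u,v)$ has probability $w_{uv}=w_{vu}$. The \emph{edges} are the pairs $e=\{u,v\}$ with $u\ne v$ and $w_e=w_{uv}>0$. Assume that they form a connected graph, and that $\pi_u=\sum_vw_{uv}$. On a $d$-regular graph with $w_e=1/(nd)$, insertions are uniform, and this is the process proposed in~\cite{AKLN}.

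Orient the edges arbitrarily, and write $x_e=x_u-x_v$. Here $h(S)$ is the weight of the cut at $S$. So the process is stable, and $H(x)=\sum_ew_e|x_e|$.

There is a unique positive vector $(\sigma_e)$ such that, under the conductances $w_e/\sigma_e$, the effective resistance across each edge $e$ is $\sigma_e^2$. Indeed, the map from $\sigma$ to the square roots of these resistances is monotone and homogeneous of degree $1/2$. It is therefore a contraction for the maximum norm of $\log\sigma$, as in~\cite{CP}. Let $\sigma(u,v)^2$ be the effective resistance between $u$ and $v$ in this network. For $m\in\R^V$ and $p\ge1$, define
\[
\Phi(m)=\sum_ew_e\Big(\sqrt{\sigma_e^2+m_e^2}-\sigma_e\Big),\qquad
d_p(u,v)=\max\{m_u-m_v:\Phi(m)\le p\}.
\]
Each $d_p$ is a metric. For $a\ge1$ we have $a\Phi(m)\le\Phi(am)\le a^2\Phi(m)$. This and a termwise comparison give
\begin{equation}\label{eq:Phi}
\sqrt a\,d_p\le d_{ap}\le a\,d_p,\qquad
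\sum_ew_e\min\{|m_e|,m_e^2/\sigma_e\}\le3\Phi(m).
\end{equation}
Finally, let
\[
\Gamma=\inf_{(V_k)}\ \max_{v\in V}\ \sum_{k\ge0}d_{2^k}(v,V_k),
\]
where the sets $V_k\subseteq V$ satisfy $|V_0|=1$ and $1\le|V_k|\le2^{2^k}$.

\begin{theorem}\label{thm:graph}
For every such process,
\[
\Cost\asymp\Avg\asymp\sum_{u,v}\pi_u\pi_v\,\sigma(u,v)\qquad\text{and}\qquad\Max\asymp\Gamma .
\]
\end{theorem}

The proof is in Appendix~\ref{app:graph}. On many graphs, both expressions reduce to familiar parameters. Let $\mathcal R$ denote effective resistance with unit conductances, and let $t_{\mathrm{cov}}$ be the cover time of simple random walk.

\begin{corollary}
Consider a connected $d$-regular graph with $d\,\mathcal R(e)\le B$ for every edge $e$. Up to factors depending only on $B$,
\[
\Cost\asymp\frac1n\sum_{u,v}\sqrt{d\,\mathcal R(u,v)}
\qquad\text{and}\qquad
\Max\asymp n\log n+\sqrt{n\,t_{\mathrm{cov}}}.
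\]
\end{corollary}

\begin{proof}
Since $1\le d\,\mathcal R(e)\le B$, the contraction preserves the box $n\le\sigma_e\le Bn$. So its fixed point lies in that box, and $\sigma(u,v)\asymp n\sqrt{d\,\mathcal R(u,v)}$. This gives the cost.

Let $f$ be the unit current from $u$ to $v$ under the conductances $w_e/\sigma_e$. By reciprocity and the maximum principle, the voltage across $e$ is at most $\sigma_e^2$. So $|f_e|\le w_e\sigma_e$. Split the sum $m_u-m_v=\sum_ef_em_e$ according to whether $|m_e|\le\sigma_e$. Cauchy--Schwarz and~\eqref{eq:Phi} give $d_p(u,v)\lesssim\sqrt p\,\sigma(u,v)+pn$. Also $d_p(u,v)\ge\sqrt p\,\sigma(u,v)$, because $\Phi(m)\le\sum_ew_em_e^2/\sigma_e$.

Let $\gamma_2$ be defined like $\Gamma$, with $2^{k/2}\sqrt{\mathcal R}$ in place of $d_{2^k}$. We may take $V_k=V$ once $2^{2^k}\ge n$, and so $n\sqrt d\,\gamma_2\lesssim\Gamma\lesssim n\sqrt d\,\gamma_2+n\log n$. Ding, Lee and Peres~\cite{DLP} proved that $t_{\mathrm{cov}}\asymp nd\,\gamma_2^2$. Finally, $M(0)$ is a coupon collector's waiting time, so $\Max\ge n\log n$.
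\end{proof}

One can always take $B=d$. On edge-transitive graphs one can take $B=2$, since the edge resistances sum to $n-1$. Thus the hypercube and tori of fixed dimension at least three have cost $\Theta(n)$ and maximum rank $\Theta(n\log n)$. The two-dimensional torus has cost $\Theta(n\sqrt{\log n})$ and maximum rank $\Theta(n\log n)$.

\section{Discussion and Future Work}

\paragraph{Tightness.}
Theorem~\ref{thm:main} leaves only absolute constants open, in all three parameters. By~\eqref{eq:base}, no insertion distribution beats the uniform one by more than a constant factor. The two measures of quality react differently to bias. The cost starts to grow as soon as $\eps$ tends to zero, whereas the maximum rank keeps its order until $\eps$ falls to $1/(n\log n)$. The constants in our proof of Theorem~\ref{thm:instance} are very large, and we have not tried to optimize them.

\paragraph{Future Work.}
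For an individual distribution $\pi$, we determine the cost but not the maximum rank. Lemma~\ref{lem:time} only places the latter between $M^*$ and $O(W^*)$. For an irregular graph with uniform insertions, we obtain the stability criterion and the bounds of Lemma~\ref{lem:time}, but no simpler formula. Our results do not cover concurrent executions or executions that are not prefixed.

\begin{thebibliography}{99}\small
\bibitem{ABMW} I. Adan, A. Bu\v{s}i\'c, J. Mairesse and G. Weiss. Reversibility and further properties of FCFS infinite bipartite matching. \emph{Math. Oper. Res.} 43, 2018. arXiv:1507.05939.
\bibitem{AW} I. Adan and G. Weiss. Exact FCFS matching rates for two infinite multitype sequences. \emph{Oper. Res.} 60, 2012.
\bibitem{AKLN} D. Alistarh, J. Kopinsky, J. Li and G. Nadiradze. The power of choice in priority scheduling. \emph{PODC}, 2017. arXiv:1706.04178.
\bibitem{BS} D. Brydges and T. Spencer. Fluctuation estimates for sub-quadratic gradient field actions. \emph{J. Math. Phys.} 53, 2012.
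\bibitem{CKW} R. Caldentey, E. Kaplan and G. Weiss. FCFS infinite bipartite matching of servers and customers. \emph{Adv. Appl. Probab.} 41, 2009.
\bibitem{CP} M. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.
\bibitem{DLP} J. Ding, J. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. \emph{Ann. of Math.} 175, 2012.
\bibitem{vH} R. van Handel. Chaining, interpolation and convexity II: the contraction principle. \emph{Ann. Probab.} 46, 2018.
\bibitem{Hensley} D. Hensley. Slicing convex bodies: bounds for slice area in terms of the body's covariance. \emph{Proc. Amer. Math. Soc.} 79, 1980.
\bibitem{LT} R. Lata{\l}a and T. Tkocz. A note on suprema of canonical processes based on random variables with regular moments. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{Lewis} D. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63, 1978.
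\bibitem{Oke} O. Okechukwu. Local decisions, diffusive influence, and lower bounds for graphical balanced allocation. arXiv:2609.38726, 2026.
\bibitem{PZ} R. Pathak and N. Zhivotovskiy. A remark on the majorizing measures theorem for general processes. arXiv:2606.03973, 2026.
\bibitem{PTW} Y. Peres, K. Talwar and U. Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{PKNA} A. Postnikova, N. Koval, G. Nadiradze and D. Alistarh. Multi-queues can be state-of-the-art priority schedulers. \emph{PPoPP}, 2022. arXiv:2109.00657.
\bibitem{RSD} H. Rihani, P. Sanders and R. Dementiev. MultiQueues: simple relaxed concurrent priority queues. \emph{SPAA}, 2015.
\bibitem{RR} G. Roberts and J. Rosenthal. General state space Markov chains and MCMC algorithms. \emph{Probab. Surv.} 1, 2004.
\bibitem{Sellke} M. Sellke. Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality. arXiv:2402.18737, 2024.
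\bibitem{Tal} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem{WW} S. Walzer and M. Williams. A simple yet exact analysis of the MultiQueue. \emph{ESA}, 2025. arXiv:2410.08714.
\bibitem{Zadik} I. Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321, 2026.
\end{thebibliography}

\appendix

\section{Unstable Processes Diverge}\label{app:diverge}

Suppose that $h(S)\le0$ for a nonempty proper subset $S$. Let $B_t$ count the labels of $[t]$ placed in $S$, and let $B'_t$ count the samples among the first $t$ that meet $S$. These are independent binomials with success probabilities $\pi(S)\in(0,1)$ and $q(S)\le\pi(S)$. We have $|[t]\setminus D_t|\ge(B_t-B'_t)^+$, so $a_t\to\infty$ by the central limit theorem. Inequality~\eqref{eq:cesaro} did not use stability, and it now gives $\Cost=\infty$. Since $r(t)\le M(t)\le\sum_iR_i(t)$, the other two quantities are infinite as well.

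\section{Proof of Theorem~\ref{thm:graph}}\label{app:graph}

Represent the limit shape by the vector $X$ with $X_n=0$. Its law is symmetric and log-concave.

\subsection{Estimates for the Limit Law}

\begin{lemma}\label{lem:tilt}
Let the edge weights $w_e$ be any positive numbers. Let $\theta(x)=\sum_ef_ex_e$ with $|f_e|<w_e$, and let $\E_f$ refer to the density proportional to $e^{\theta-H}$. Then
\[
0\le\E_f\,\theta(X)\le3\sum_e\frac{f_e^2}{w_e}\,\E_f|X_e| .
\]
\end{lemma}

\begin{proof}
Let $T_e$ be independent positive variables with $\E e^{-sT_e}=e^{-w_e\sqrt{2s}}$. For every $\varphi\ge0$,
\begin{equation}\label{eq:sizebias}
\E[T_e\varphi(T_e)]=w_e\int_0^\infty\E\varphi(T_e+t)\,\frac{dt}{\sqrt{2\pi t}},
\end{equation}
because the two sides agree on all functions $\varphi(t)=e^{-st}$.

Let $G$ be the inverse of the matrix of the quadratic form $\sum_eT_ex_e^2$. Put $a=G\theta$ and $Q=\theta(a)=\sum_ef_ea_e=\sum_eT_ea_e^2$. Since $e^{-w_e|y|}=\E e^{-T_ey^2/2}$, the tilted law is a mixture. The law of $T$ is reweighted by $\Omega=(\det G)^{1/2}e^{Q/2}$, and given $T$, the vector $X$ is Gaussian with mean $a$ and covariance $G$. In particular, $\E_f\theta(X)=\E_fQ\ge0$.

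Let $v_e=\Var(X_e\mid T)$ and $y_e=\E_f[\,|X_e|\mid T]$. By the rank-one update formulas, adding $t$ to $T_e$ divides both $a_e$ and $\det G$ by $1+tv_e$, and lowers $Q$ by $ta_e^2/(1+tv_e)$. So it multiplies $a_e^2\Omega$ by at least $e^{-t(5v_e+a_e^2)/2}$. Moreover $5v_e+a_e^2\le9y_e^2$, since $y_e\ge|a_e|$ and $y_e^2\ge\frac58v_e$ for a Gaussian. Applying~\eqref{eq:sizebias} to $a_e^2\Omega$ and summing gives
\[
\E_fQ\ge\sum_ew_e\,\E_f\frac{a_e^2}{\sqrt{5v_e+a_e^2}}\ge\E_f\sum_e\frac{w_ea_e^2}{3y_e}.
\]
Cauchy--Schwarz applied to $Q=\sum_ef_ea_e$ now yields $(\E_fQ)^2\le\E_fQ\cdot3\sum_ef_e^2\,\E_fy_e/w_e$.
\end{proof}

\begin{lemma}\label{lem:estimates}
For all $u,v\in V$, $m\in\R^V$, $p\ge1$ and $s\ge0$:
\begin{enumerate}
\item[(a)] $\sigma(u,v)/4\le\E|X_u-X_v|\le6\sigma(u,v)$;
\item[(b)] the relative entropy of the shapes satisfies $\KL(X+m\,\|\,X)\le3\Phi(m)$;
\item[(c)] $\Pr[X_u-X_v>4(5+s)\,d_p(u,v)]\le e^{-sp}$.
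\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal E(f)=\sum_ef_e^2\sigma_e/w_e$. For a linear function $\theta$ of the shape, the Thomson and Dirichlet principles give
\[
\|\theta\|^2:=\min\Big\{\mathcal E(f):\theta(x)\equiv\sum_ef_ex_e\Big\}=\max_m\Big(2\theta(m)-\sum_ew_em_e^2/\sigma_e\Big).
\]
The function $x_u-x_v$ has norm $\sigma(u,v)$.

\emph{Upper bound in (a).} Keep this norm fixed, and replace the weights in $H$ by any $w'_e\in[w_e/2,w_e]$. Let $a^2$ be the maximum of $\Var\theta(X)/\|\theta\|^2$ under the new law, so that $\E|X_e|\le a\sigma_e$. Apply Lemma~\ref{lem:tilt} to $tf$ and let $t\to0$. This gives $\Var\theta(X)\le6a\,\mathcal E(f)$ for every $f$ representing $\theta$. Hence $a^2\le6a$, and $a\le6$ for all such weights.

\emph{Lower bound in (a), and (b).} Return to the weights $w_e$, and let $a^2>0$ be the minimum of the same ratio. A symmetric log-concave density with variance $\tau^2$ is at most $1/(\sqrt2\,\tau)$~\cite{Hensley}. By symmetry,
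\[
\KL(X+m\,\|\,X)=\sum_ew_e\,\E(|m_e|-|X_e|)^+\le\sum_ew_e\min\Big\{|m_e|,\frac{m_e^2}{\sqrt2\,a\sigma_e}\Big\}.
\]
The variational formula for entropy gives $\log\E e^{\theta(X)}\ge\theta(m)-\KL(X+m\,\|\,X)$. Scale $\theta$ and $m$ by $t\to0$, and then optimize over $m$. This gives $\Var\theta(X)\ge a\|\theta\|^2/\sqrt2$, so $a\ge1/\sqrt2$. Now~(b) follows from~\eqref{eq:Phi}. For $u\ne v$, the density of $X_u-X_v$ is at most $1/\sigma(u,v)$, which completes~(a).

\emph{Proof of (c).} Let $\theta(x)=\sum_ef_ex_e$ with $|f_e|\le w_e/4$. Put $\delta_e=6f_e^2/w_e\le w_e/2$ and $Y=\sum_e\delta_e|X_e|$. The derivative of $\log\E e^{tY}$ is the mean of $Y$ under the weights $w-t\delta$. So the first part of the proof gives $\log\E e^Y\le36\,\mathcal E(f)$. By Lemma~\ref{lem:tilt} and the variational formula,
\[
2\,\E_f\theta\le\E_fY\le\big(\E_f\theta-\log\E e^{\theta}\big)+36\,\mathcal E(f).
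\]
Hence $\log\E e^{\theta(X)}\le36\,\mathcal E(f)$.

Let $u\ne v$, and let $m$ attain $d_p(u,v)$, so that $\Phi(m)=p$. Put $f_e=w_em_e/\sqrt{\sigma_e^2+m_e^2}$. The Lagrange condition says that $\sum_ef_ex_e\equiv\lambda(x_u-x_v)$ for some $\lambda$. By convexity, $\lambda d_p(u,v)=\sum_ef_em_e\ge p$. Also $|f_e|\le w_e$ and $\mathcal E(f)\le2p$. The previous bound, applied to $f/4$, gives $\log\E e^{\lambda(X_u-X_v)/4}\le5p$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Guarantees on Average Rank}

By Lemma~\ref{lem:estimates}(a), $P^*\asymp\sum_{u,v}\pi_u\pi_v\sigma(u,v)$. In view of Lemma~\ref{lem:time} and $|r^*-P^*|\le n$, it remains to show that $P^*\gtrsim n$ and $r^*\gtrsim n$.

The first bound follows from $h(S)\le\min\{\pi(S),1-\pi(S)\}$. For the second, use the mixture from Lemma~\ref{lem:tilt} with $f=0$. Let $j\notin\{u,v\}$. Given $T$, the differences $X_u-X_j$ and $X_v-X_j$ are centered and jointly Gaussian. Their covariance is a value of the Green function grounded at $j$, so it is nonnegative. Both are therefore positive with probability at least $1/4$. Summing over $j$ gives $r^*\ge1+(n-2)/4$.

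\subsection{Guarantees on Maximum Rank}

For nonempty $U\subseteq V$, put $\Psi(U)=\E\max_{u\in U}X_u\ge0$, and let $\Psi_0=\Psi(V)$. By symmetry, $W^*=2\Psi_0$. By~\eqref{eq:rank}, $M^*\ge\E(\max X-\pi\cdot X)=\Psi_0$. So Lemma~\ref{lem:time} gives $\Max\asymp\Psi_0$, and we must show that $\Psi_0\asymp\Gamma$.

\paragraph{Upper Bound.}
Fix sets $V_k$ as in the definition of $\Gamma$, with $V_k=V$ for large $k$. Let $v_k\in V_k$ be nearest to $v$ in $d_{2^k}$. There are at most $2^{2^{k+1}}$ pairs $(v_k,v_{k-1})$. Apply Lemma~\ref{lem:estimates}(c) to all of them, for all $k\ge1$. For $s\ge3$, with probability $1-O(e^{-s})$, every $v$ satisfies
\[
X_v-X_{v_0}\lesssim s\sum_{k\ge1}d_{2^k}(v_k,v_{k-1})\le3s\sum_{k\ge0}d_{2^k}(v,V_k).
\]
Integrating over $s$ gives $\Psi_0\lesssim\Gamma$.

\paragraph{Lower Bound.}
We first show that many well-separated sets raise the expected maximum.

\begin{lemma}\label{lem:growth}
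Let $U$ consist of $N\ge e^{80p}$ vertices at pairwise $d_p$-distance at least $\eta>0$. For each $u\in U$, let $B_u$ be a $d_p$-ball around $u$ of radius at most $\eta/200$. Then
\[
\Psi\Big(\bigcup_{u\in U}B_u\Big)\ge\frac\eta{16}+\min_{u\in U}\Psi(B_u).
\]
\end{lemma}

\begin{proof}
Fix $u_0\in U$, and consider maps $\xi:V\to\R^n$ with $\xi_{u_0}=0$. Define $\Phi(\xi)$ by using the Euclidean edge lengths in place of $m_e$. Let $G$ be the Gram matrix of $(\xi_u)_{u\in U\setminus\{u_0\}}$. Choose $\xi$ to maximize $p\log\det G-\Phi(\xi)$. A maximizer exists because $\Phi$ grows linearly.

Comparison with $\xi/2$ gives $\Phi(\xi)/2\le pN\log4$, so $\Phi(\xi)\le3pN$. Next take any $m$ with $m_{u_0}=0$ and $\Phi(m)\le p$, and append it to $\xi$ as a new coordinate. The new points still span at most $n$ dimensions. The function $t\mapsto\sqrt{\sigma_e^2+t}-\sigma_e$ is subadditive, so $\Phi$ rises by at most $p$. The determinant is multiplied by $1+m^{\top}G^{-1}m$, with $m$ restricted to $U\setminus\{u_0\}$. Hence $m^\top G^{-1}m\le e-1$. By Cauchy--Schwarz, $m_u-m_v\le2\|\xi_u-\xi_v\|$ for $u,v\in U$. The points $\xi_u$, for $u\in U$, are therefore at pairwise distance at least $\eta/2$.

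The functions $m^u_v=(\eta/4-\|\xi_v-\xi_u\|)^+$ have disjoint supports, and each edge meets at most two of these supports. So $\sum_{u\in U}\Phi(m^u)\le6pN$, and the set $U'=\{u\in U:\Phi(m^u)\le12p\}$ has size at least $N/2$. For $u\in U'$, the function $m^u$ is $12$-Lipschitz for $d_p$. Its values on $B_u$ thus exceed its values on every other ball by at least $\eta/4-24\eta/200\ge\eta/8$.

Draw $u$ uniformly from $U'$, and observe the shape of $X+m^u$. By Lemma~\ref{lem:estimates}(b), the mutual information is at most $36p$. Fano's inequality shows that every guess of $u$ is wrong with probability at least $1-(36p+\log2)/\log(N/2)\ge1/2$. Guess the index in $U'$ whose ball contains the largest observed value. This guess is wrong only if the maximum of $X$ over all the balls exceeds its maximum over $B_u$ by at least $\eta/8$. Taking expectations proves the lemma.
\end{proof}

We also need a bound on the diameter. If $\Phi(m)\le1$, then Lemma~\ref{lem:estimates}(b) and Pinsker's inequality put $X+m/24$ within total variation distance $1/4$ of $X$. So $X_u-X_v\le-d_1(u,v)/24$ with probability at least $1/4$. It follows that $d_{2^k}(u,v)\lesssim2^k\Psi_0$.

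Write $B_k(v,r)$ for the closed $d_{2^k}$-ball. Let $r_k(v)$ attain the minimum in
\[
\psi_k(v)=\min_{r\ge0}\Big\{\frac r{300}+\Psi_0-\Psi(B_k(v,r))\Big\}\in[0,\Psi_0].
\]
By~\eqref{eq:Phi}, $B_{k+1}(v,r)\subseteq B_k(v,r/\sqrt2)$. Hence $\psi_{k+1}(v)-\psi_k(v)\ge(1-2^{-1/2})\,r_{k+1}(v)/300$. Since also $r_0(v)\le300\Psi_0$, we get $\sum_kr_k(v)\lesssim\Psi_0$ for every $v$.

Let $U_0$ be any singleton. For $k\ge1$, put
\[
\tau_k(v)=400\,r_k(v)+\tfrac14\,d_{2^k}(v,U_{k-1})+2^{-k}\Psi_0 .
\]
Scan the vertices in increasing order of $\tau_k$. Add $v$ to $U_k$ if its $d_{2^k}$-distance from all earlier members exceeds $\tau_k(v)$. Then every $v$ satisfies
\[
d_{2^k}(v,U_k)\le\tau_k(v)\le400\,r_k(v)+\tfrac12\,d_{2^{k-1}}(v,U_{k-1})+2^{-k}\Psi_0 .
\]
Summing over $k$ gives $\sum_kd_{2^k}(v,U_k)\lesssim\Psi_0$.

It remains to bound $|U_k|$. The values of $\tau_k$ lie in $O(k)$ dyadic ranges $[\eta,2\eta)$. Group the members of $U_k$ by this range and by their nearest point in $U_{k-1}$. Within a group, the pairwise distances lie between $\eta$ and $16\eta$, and the balls $B_u=B_k(u,r_k(u))$ have radius at most $\eta/200$. Suppose a group had at least $e^{80\cdot2^k}$ members. Lemma~\ref{lem:growth} would give a member $u$ with
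\[
\Psi(B_k(u,17\eta))\ge\Psi(B_u)+\eta/16 .
\]
Since $17/300<1/16$, this contradicts the choice of $r_k(u)$. Therefore $|U_k|\lesssim k\,e^{80\cdot2^k}|U_{k-1}|$, and $|U_k|\le2^{2^{k+k_0}}$ for an absolute constant $k_0$. Taking $V_k=U_{\max\{k-k_0,0\}}$ and using~\eqref{eq:Phi}, we conclude that $\Gamma\lesssim\Psi_0$. This completes the proof of Theorem~\ref{thm:graph}. \qed

\end{document}
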